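\documentclass[a4paper]{article}
\usepackage{amsmath, amsthm, amssymb, fullpage, microtype}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{clm}{Claim}[thm]
\renewcommand{\theclm}{\arabic{clm}}
\newenvironment{poc}{\begin{proof}[Proof of Claim $\theclm$]}{\end{proof}}

\newcommand{\eps}{\varepsilon}
\newcommand*{\floor}[1]{\lfloor#1\rfloor}
\newcommand*{\ceil}[1]{\lceil#1\rceil}
\newcommand*{\abs}[1]{\lvert#1\rvert}
\newcommand{\hh}{\mathcal H}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\tc}{tc}

\title{Forcing giant tight components in $k$-graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the largest tight component forced by a minimum codegree condition in an $n$-vertex $k$-graph undergoes a phase transition at codegree of order $n/k$. Codegree $\lambda n/k$ with $\lambda>1$ forces a tight component on at least $(1-1/\lambda)n$ vertices, whereas for $\lambda<1/e$ and large $k$ every tight component may have fewer than $n/k$ vertices. Well below the transition, codegree $xn$ forces a component on $(1+o(1))xn$ vertices and no more, which solves a problem of Georgakopoulos, Haslegrave and Montgomery in every uniformity. For the corresponding question about edge density we obtain asymptotic formulae on both sides of the transition.
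\end{abstract}

\section{Introduction}\label{sec:intro}
This paper concerns how many vertices the largest tight component of a $k$-uniform hypergraph must contain, given its minimum codegree, and how the answer depends on $k$.

Call two edges of a $k$-uniform hypergraph, or \emph{$k$-graph}, \emph{adjacent} if they have $k-1$ vertices in common. The \emph{tight components} of a $k$-graph $\hh$ are the classes of edges generated by adjacency. A component \emph{meets} a vertex if one of its edges contains that vertex, and $\tc(\hh)$ denotes the greatest number of vertices met by one component. The \emph{minimum codegree} $\delta_{k-1}(\hh)$ is the largest $d$ such that every set of $k-1$ vertices lies in at least $d$ edges.

Tight paths, tight cycles and triangulated spheres each lie within a single tight component, so the size of the largest component limits all of them. Most attention has gone to components meeting every vertex. Codegree $\floor{n/3}$ forces such a component in an $n$-vertex $3$-graph, by an argument of Mycroft given in \cite{GHM}. Illingworth, Lang, M\"uyesser, Parczyk and Sgueglia \cite{ILMPS} conjectured that codegree $n/k$ does so in a $k$-graph, and Di Braccio, Hearn, Lada, Neve and Zhang \cite{DHLNZ} proved this for $k=4$. Allsop, Lamaison, Lang and Rathke \cite{ALLR} found the corresponding vertex degree threshold for $3$-graphs. In another direction, Lin, Wang, Zhang and Zhou \cite{LWZZ} studied which edge density forces a component containing half of all $k$-sets.

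Georgakopoulos, Haslegrave and Montgomery \cite{GHM} asked what is forced by smaller codegrees, and introduced the first of the following functions.
\begin{definition}\label{function}
For $k\geq2$ and $x\in(0,1]$, let $f_k(x)$ be the infimum of $\liminf\tc(\hh)/n$ over all sequences of $n$-vertex $k$-graphs $\hh$ with $n\to\infty$ and $\delta_{k-1}(\hh)\geq(x-o(1))n$. Define $g_k(x)$ in the same way, with the codegree condition replaced by $e(\hh)\geq(x-o(1))\binom nk$.
\end{definition}
The error term permitted in the codegree in \cite{GHM} is $O(1)$ rather than $o(n)$; our bounds hold with either convention. Double counting shows that $g_k\leq f_k$.

It is shown in \cite{GHM} that $f_2(x)=1/\floor{1/x}$, that $f_3(x)=(1+o(1))x$ as $x\to0$, and that $f_k\geq f_{k-1}$. The upper bound on $f_3$ comes from projective planes and does not carry over to larger $k$, and finding asymptotic formulae for $f_k$ with $k>3$ was left there as an open problem. A modular construction as in \cite{GHMN} gives $f_k(1/m)\leq k/m$: split the vertices into $m$ equal classes labelled by $\mathbb Z_m$, and take the $k$-sets whose labels have a prescribed sum. For small $x$, then, these upper and lower bounds differ by a factor of about $k$. In particular, they leave open which codegree forces a \emph{giant} tight component, meaning one which meets a positive proportion of the vertices that does not depend on $k$.

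Our main result gives upper and lower bounds on $f_k$ for every $k$.
\begin{thm}\label{main}
Let $k\geq3$. For every prime power $q$ we have
\[f_k(x)\leq\frac1q\quad\text{whenever}\quad x\leq x_q:=\frac1q\Bigl(1-\frac1q\Bigr)^{k-1}\,.\]
Furthermore, writing $b_k=(k-1)(k-2)/\floor{(k-1)^2/4}$, for every $x\in(0,1]$ we have
\[f_k(x)\geq\max\Bigl\{x,\ \ x+b_k(1-6x)x^2,\ \ 1-\frac{1-x}{kx}\Bigr\}\,.\]
\end{thm}
These bounds show that $f_k$ changes abruptly when $kx$ is of constant order, much as the largest component of the random graph $G(n,p)$ does when $np$ is of constant order.
\begin{cor}\label{transition}
Let $k\geq3$ and $x$ vary so that $x\to0$ and $kx\to\lambda\in[0,\infty]$.
\begin{itemize}
\item[(i)] If $\lambda=0$ then $f_k(x)=(1+o(1))x$.
\item[(ii)] If $0<\lambda<1/e$ then $f_k(x)\leq(y+o(1))/k$, where $y\in(0,1)$ satisfies $ye^{-y}=\lambda$.
\item[(iii)] If $\lambda>1$ then $f_k(x)\geq1-1/\lambda-o(1)$.
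\end{itemize}
\end{cor}
Part (i) includes the case where $k$ is fixed, and so solves the problem from \cite{GHM}. Parts (ii) and (iii) place the threshold for a giant tight component between $n/(ek)$ and $n/k$. When $k$ is large, tripling the codegree from $0.35n/k$ to $1.05n/k$ raises the guaranteed size of a component from less than $n/k$ to at least $n/21$. Part (iii) also shows that any codegree $xn$ with $kx\to\infty$ forces a component meeting almost all vertices.

Read in the other direction, Theorem~\ref{main} determines the codegree forcing a component of a prescribed size up to a constant factor, uniformly in $k$.
\begin{cor}\label{inverse}
For $k\geq3$ and $\alpha\in(0,1)$, let $\theta_k(\alpha)=\sup\{x:f_k(x)\leq\alpha\}$. Then
\[\frac1{2e}\min\Bigl\{\alpha,\frac1k\Bigr\}\leq\theta_k(\alpha)\leq\min\Bigl\{\alpha,\frac1{1+k(1-\alpha)}\Bigr\}\,.\]
Thus $\theta_k(\alpha)=\Theta(\min\{\alpha,1/k\})$ whenever $\alpha$ is bounded away from $1$.
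\end{cor}

Theorem~\ref{main} also gives information about the second-order term. It was suggested in \cite{GHM} that for $k>3$ a lower bound of the form $1/(1/x-c)$, with $c>2$, might hold for small $x$. Since $b_k\geq3$ for $k\geq4$, this is true for every $c<3$. For $k=4$ the value $3$ is best possible.
\begin{cor}\label{second}
For fixed $k\geq3$, the quantity $c_k=\liminf_{x\to0}(f_k(x)-x)/x^2$ satisfies $b_k\leq c_k\leq k-1$. In particular, $c_4=3$.
\end{cor}

The first and last lower bounds in Theorem~\ref{main} use only the number of edges. Consequently Corollaries~\ref{transition} and~\ref{inverse} remain true for $g_k$, and for the analogous function defined by minimum $\ell$-degree for any $1\leq\ell\leq k-1$, as this lies between $g_k$ and $f_k$. For edge density we can also give the precise asymptotics above the transition.
\begin{thm}\label{density}
For $k\geq2$ and $x\in(0,1]$, put $z=\frac{1-x}{kx}$. Then
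\[\frac z{1+z}\leq1-g_k(x)\leq z\,.\]
In particular, $1-g_k(x)=(1+o(1))\frac{1-x}{kx}$ whenever $kx\to\infty$.
\end{thm}

The main construction assigns a vector over $\F_q$ to each vertex and confines every tight component to a hyperplane. Hyperplanes were used by F\"uredi and Gy\'arf\'as \cite{FG} to bound monochromatic components in the usual, weaker sense, and linear independence was used by Ellis, Ivan and Leader \cite{EIL} in the Tur\'an problem for daisies. What is needed here is a consistent choice of hyperplane through \emph{every} set of $k-1$ vertices, including the linearly dependent ones. The proof of Theorem~\ref{density} combines a count of $(k+1)$-sets in the style of de Caen \cite{dC} with the random ordering idea of Calinescu, Karloff and Rabani \cite{CKR}. The second-order bound is an approximate form of Fisher's inequality, applied to the colouring by tight components used in \cite{GHM,DHLNZ}.

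We have not determined the exact location of the transition. Nor have we determined $c_k$ for $k\geq5$, or whether Corollary~\ref{transition}(iii) is asymptotically sharp as $\lambda\to\infty$ for codegree, as it is for density. The first of these questions seems the most interesting.
\begin{problem}
Is it true that $\liminf_{k\to\infty}f_k(\lambda/k)>0$ for every $\lambda>1/e$?
\end{problem}

\section{Edge density and almost spanning tight components}\label{sec:basic}
We begin with the bounds which depend only on the number of edges. The key observation is that an edge, together with a vertex missed by its component, forms a $(k+1)$-set containing no other edge.

\begin{prop}\label{count}
Let $\hh$ be a $k$-graph with $n>k$ vertices and at least $x\binom nk$ edges, where $x>0$. Then
\[\tc(\hh)\geq xn\qquad\text{and}\qquad n-\tc(\hh)\leq\frac{1-x}{kx}(n-k)\,.\]
\end{prop}
\begin{proof}
By averaging, some $(k-1)$-set lies in at least $x(n-k+1)$ edges. These edges belong to one component, so $\tc(\hh)\geq x(n-k+1)+k-1\geq xn$.

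Now let $m=n-\tc(\hh)$, and let $N$ be the number of $(k+1)$-sets containing exactly one edge. Suppose $T$ is an edge and $w$ is a vertex which its component does not meet. Any other edge within $T\cup\{w\}$ would contain $w$ and be adjacent to $T$, so there is none. Each edge admits at least $m$ choices of $w$, and the set $T\cup\{w\}$ determines $T$ and $w$. Hence $N\geq mx\binom nk$.

Each of the $N$ sets contains $k$ non-edges, and each non-edge lies in $n-k$ sets of size $k+1$. Therefore
\[kmx\binom nk\leq kN\leq(1-x)\binom nk(n-k)\,,\]
which gives the second bound.
\end{proof}

The next construction shows that this count loses very little when $kx$ is large.

\begin{prop}\label{carve}
For all integers $2\leq k\leq a<n$ there is an $n$-vertex $k$-graph $\hh$ with
\[\tc(\hh)\leq a\qquad\text{and}\qquad e(\hh)\geq\frac{a-k+1}{a-k+1+k(n-a)}\binom nk\,.\]
\end{prop}
\begin{proof}
List all $a$-element sets of vertices in a uniformly random order. For each $k$-set $T$, let $A(T)$ be the first set in the list which contains at least $k-1$ vertices of $T$. Make $T$ an edge if and only if $T\subseteq A(T)$.

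Suppose $T$ and $T'$ are adjacent edges. Then $A(T)$ contains at least $k-1$ vertices of $T'$, so it comes no earlier than $A(T')$. By symmetry, $A(T)=A(T')$. Thus all edges of a component lie within the same $a$-set, and $\tc(\hh)\leq a$.

A given $k$-set $T$ is contained in $\binom{n-k}{a-k}$ members of the list. The number of members containing exactly $k-1$ of its vertices is
\[k\binom{n-k}{a-k+1}=\frac{k(n-a)}{a-k+1}\binom{n-k}{a-k}\,.\]
All sets of these two kinds are equally likely to be $A(T)$, so $T$ is an edge with probability $\frac{a-k+1}{a-k+1+k(n-a)}$. Some ordering gives at least the expected number of edges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{density}]
Proposition~\ref{count} gives $1-g_k(x)\leq z$. The other inequality is trivial if $x=1$. Otherwise, apply Proposition~\ref{carve} with $a=\floor{n/(1+z)}$. As $n\to\infty$, the lower bound on the edge density tends to $1/(1+kz)=x$, and so $g_k(x)\leq1/(1+z)$.
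\end{proof}

For small $x$, Proposition~\ref{carve} gives only components of size about $kxn$. To gain a factor of $k$, and to control the minimum codegree, we replace the random sets by hyperplanes.

\section{Upper bounds}\label{sec:ub}
Any $k-1$ vectors in $\F_q^k$ lie in a hyperplane, but this hyperplane is not unique when the vectors are dependent. We choose the one whose equation involves the shortest initial segment of the coordinates. The point of this rule is that the choice is likely to survive when a random vector of the hyperplane is added and \emph{any} of the original vectors is removed.

\begin{thm}\label{construct}
Let $k\geq2$ and let $q$ be a prime power. For every $n\geq k$ there is an $n$-vertex $k$-graph $\hh$ satisfying
\begin{gather*}
\delta_{k-1}(\hh)\geq\frac1q\Bigl(1-\frac1q\Bigr)^{k-1}n-q^{k-1}-k\quad\text{and}\\
\tc(\hh)\leq\frac nq+q^{k-1}\,.
\end{gather*}
\end{thm}
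\begin{rem}
If $k$ is a prime power we may take $q=k$. For large $n$ this gives minimum codegree greater than $n/(ek)$, although no component meets more than $n/k+O(1)$ vertices.
\end{rem}
\begin{rem}
Allen, B\"ottcher, Cooley and Mycroft \cite{ABCM} showed that edge density $x$ forces a tight cycle on $(x-o(1))n$ vertices. A tight cycle lies in one component, so when $kx\to0$ this cannot be asymptotically improved even by assuming minimum codegree $xn$.
\end{rem}
\begin{proof}
Give each vertex $v$ a label $p(v)\in\F_q^k$, so that every vector is used $\floor{n/q^k}$ or $\ceil{n/q^k}$ times. For $0\leq j\leq k$, let $\pi_j:\F_q^k\to\F_q^j$ be the projection onto the first $j$ coordinates.

For a set $S$ of $k-1$ vertices, let $d(S)$ be the largest $j$ such that the vectors $\pi_j(p(u))$, $u\in S$, span $\F_q^j$. This is well defined, since $j=0$ always qualifies, and $d(S)\leq k-1$. Write $d=d(S)$. The vectors $\pi_{d+1}(p(u))$, $u\in S$, span a proper subspace of $\F_q^{d+1}$ which projects onto $\F_q^d$. This subspace is therefore the graph of a linear function on $\F_q^d$. It follows that there is a unique linear form of the shape
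\begin{equation}\label{form}
\varphi_S(\xi)=\xi_{d+1}-\sum_{i=1}^da_i\xi_i\qquad(\xi\in\F_q^k)
\end{equation}
which vanishes on the labels of all vertices of $S$.

Define $\hh$ by making a $k$-set $T$ an edge if and only if all its $(k-1)$-subsets $S$ have the same form $\varphi_S$. We call this the form of $T$. Every vertex of $T$ lies in one of these subsets, so the form of $T$ vanishes on all its labels. Adjacent edges share a $(k-1)$-subset, and hence have the same form. Thus the labels of all vertices met by a component lie in the kernel of a single non-zero form, giving
\[\tc(\hh)\leq q^{k-1}\ceil{n/q^k}\leq n/q+q^{k-1}\,.\]

It remains to bound the codegree of an arbitrary $(k-1)$-set $S$. Let $d=d(S)$, and choose $u_1,\ldots,u_d\in S$ such that $\pi_d(p(u_1)),\ldots,\pi_d(p(u_d))$ form a basis of $\F_q^d$. Call a vector $\xi\in\F_q^k$ \emph{good} if $\varphi_S(\xi)=0$ and all $d$ coefficients of $\pi_d(\xi)$ with respect to this basis are non-zero.

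\begin{clm}
If $v\notin S$ and $p(v)$ is good, then $S\cup\{v\}$ is an edge.
\end{clm}
\begin{poc}
Take any $u\in S$, and let $S'=(S\setminus\{u\})\cup\{v\}$. We first check that the projections under $\pi_d$ of the labels of $S'$ span $\F_q^d$. If $u\notin\{u_1,\ldots,u_d\}$, they include the chosen basis. If $u=u_i$, we may exchange $\pi_d(p(u_i))$ for $\pi_d(p(v))$ in this basis, because the relevant coefficient is non-zero.

The form $\varphi_S$ vanishes on the labels of $S'$ and involves only the first $d+1$ coordinates. Hence the projections of these labels under $\pi_j$ do not span $\F_q^j$ for any $j>d$, and so $d(S')=d$. The uniqueness in \eqref{form} now gives $\varphi_{S'}=\varphi_S$. As $u$ was arbitrary, $S\cup\{v\}$ is an edge.
\end{poc}

For a good vector $\xi$ there are $(q-1)^d$ choices of $\pi_d(\xi)$. Coordinate $d+1$ is then determined, and the last $k-d-1$ coordinates are free. So there are $q^{k-1}(1-1/q)^d$ good vectors, and the number of edges containing $S$ is at least
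\[q^{k-1}\Bigl(1-\frac1q\Bigr)^d\Bigl(\frac n{q^k}-1\Bigr)-(k-1)\geq\frac1q\Bigl(1-\frac1q\Bigr)^dn-q^{k-1}-k\,.\]
Since $d\leq k-1$, the result follows.
\end{proof}

Letting $n\to\infty$ in Theorem~\ref{construct} gives $f_k(x)\leq1/q$ for all $x\leq x_q$, which is the upper bound in Theorem~\ref{main}.

\section{Lower bounds}\label{sec:lb}
We now improve the bound $f_k(x)\geq x$ by a term of order $x^2$. For $k=3$ this was done in \cite{GHM} using fractional matchings. The argument below uses the Cauchy--Schwarz inequality instead, and gives a larger coefficient for $k\geq4$.

\begin{thm}\label{lwrbnd}
Fix $k\geq3$ and $x,\alpha\in(0,1]$. Suppose that, for arbitrarily large $n$, there is an $n$-vertex $k$-graph $\hh$ with $\delta_{k-1}(\hh)\geq xn$ and $\tc(\hh)\leq\alpha n$. Then
\[\alpha-x\geq b_kx^2\,\frac{(1-\alpha)^2}{1+\alpha}\,.\]
\end{thm}
\begin{proof}
We may assume that $\alpha<1$. Throughout the proof, $o(1)$ refers to $n\to\infty$. The edges containing a given $(k-1)$-set all belong to one component, which we call the \emph{colour} of that set. A colour meets every vertex of every set having that colour.

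Choose a $(k-3)$-set $Q$ uniformly at random, and then choose vertices $a,b,u,w$ outside $Q$ independently and uniformly at random. For distinct $v,v'\notin Q$, write $c(vv')$ for the colour of $Q\cup\{v,v'\}$. The four vertices are distinct with probability $1-o(1)$, and any event which refers to an undefined colour is deemed not to occur. We shall estimate
\[\tau=\PP\bigl(c(ua)=c(ub)\neq c(ab)\bigr)\]
from below and from above.

\begin{clm}
$(1+\alpha)\tau\geq x^2(1-\alpha)^2-o(1)$.
\end{clm}
\begin{poc}
For fixed $Q$ and $u$, the colour $c(ua)$ takes at most $1/x$ values as $a$ varies. Indeed, each of the at least $xn$ vertices $a'$ which extend $Q\cup\{u,a\}$ to an edge satisfies $c(ua')=c(ua)$.

Let $E$ be the event that $c(ua)=c(ub)\neq c(wa)=c(wb)$. Given $Q$, $u$ and $w$, let $\mu$ be the conditional probability that $c(ua)\neq c(wa)$. The vertices $a$ with this property fall into at most $x^{-2}$ classes according to the pair $(c(ua),c(wa))$. The event $E$ occurs precisely when $a$ and $b$ belong to one such class. By Cauchy--Schwarz,
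\[\PP(E\mid Q,u,w)\geq x^2\mu^2\,.\]
If $c(ua)=c(wa)$ then the component $c(ua)$ meets $w$. Given $Q$, $u$ and $a$, this has probability at most $\alpha+o(1)$. Hence $\mathbb E\mu\geq1-\alpha-o(1)$, and by convexity
\begin{equation}\label{Elower}
\PP(E)\geq x^2(1-\alpha)^2-o(1)\,.
\end{equation}

Suppose that $E$ occurs and $a\neq b$. One possibility is that $c(ab)\neq c(ua)$, so that $c(ua)=c(ub)\neq c(ab)$; this has probability at most $\tau$. Otherwise $c(ab)=c(ua)$. In that case $c(wa)=c(wb)\neq c(ab)$, and the component $c(ab)$ meets $u$. The first of these two events has probability $\tau$ and is determined by $Q,a,b,w$. Given $Q,a,b,w$, the second has probability at most $\alpha+o(1)$. Therefore $\PP(E)\leq\tau+\alpha\tau+o(1)$, and the claim follows from \eqref{Elower}.
\end{poc}

\begin{clm}
$b_k\tau\leq\alpha-x+o(1)$.
\end{clm}
\begin{poc}
Condition on $a$, $b$ and $u$ being distinct, which changes probabilities by $o(1)$. Put $S=Q\cup\{u,a\}$ and $T=S\cup\{b\}$. Let $s$ be the number of $(k-1)$-subsets of $T$, including $S$ itself, which have the same colour as $S$.

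Given $S$, the vertex $b$ is uniformly distributed outside $S$. If $s\geq2$ then the colour of $S$ meets $b$, so $\PP(s\geq2)\leq\alpha+o(1)$. If $T$ is an edge then $s=k$, so $\PP(s=k)\geq x$. Thus
\begin{equation}\label{mixed}
\PP(2\leq s\leq k-1)\leq\alpha-x+o(1)\,.
\end{equation}

Now condition on $T$ and $b$, which determine $S$ and $s$. Then $(a,u)$ is a uniformly random ordered pair of distinct vertices of $S$. The event $c(ua)=c(ub)\neq c(ab)$ says that $T\setminus\{a\}$ has the same colour as $S$ and that $T\setminus\{u\}$ does not. Its conditional probability is therefore
\[\frac{(s-1)(k-s)}{(k-1)(k-2)}\,.\]
This vanishes when $s=1$ or $s=k$. It is always at most $1/b_k$, since $(s-1)(k-s)\leq\floor{(k-1)^2/4}$. Together with \eqref{mixed}, this proves the claim.
\end{poc}

Combining the two claims and letting $n\to\infty$ gives the required inequality.
\end{proof}

We can now put the bounds together.

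\begin{proof}[Proof of Theorem~\ref{main}]
The upper bound was proved in Section~\ref{sec:ub}. Write $f=f_k(x)$. Since $f_k\geq g_k$, Proposition~\ref{count} gives $f\geq x$ and $f\geq1-\frac{1-x}{kx}$.

It remains to show that $f\geq x+b_k(1-6x)x^2$. This follows from $f\geq x$ if $x\geq1/6$, so assume that $x<1/6$. If $f>2x$ it holds because $b_k<4$. If $f\leq2x$, apply Theorem~\ref{lwrbnd} with $x-\eps$ and $f+\eps$ in place of $x$ and $\alpha$, and let $\eps\to0$. This gives
\[f-x\geq b_kx^2\,\frac{(1-f)^2}{1+f}\geq b_kx^2(1-3f)\geq b_kx^2(1-6x)\,.\qedhere\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{transition}]
Part (iii), and the lower bound in part (i), are immediate from Theorem~\ref{main}.

Suppose that $0\leq\lambda<1/e$, and let $y\in[0,1)$ satisfy $ye^{-y}=\lambda$. The function $\gamma\mapsto\gamma e^{-\gamma\lambda}$ takes the value $1$ at $\gamma=e^y$, where its derivative is $e^{-y}(1-y)>0$. We may therefore fix $\gamma>e^y$, as close to $e^y$ as we wish, with $\gamma e^{-\gamma\lambda}>1$. As $x\to0$, the prime number theorem provides primes $q$ with $1/q=(1+o(1))\gamma x$. Then $(k-1)/q\to\gamma\lambda$, and so
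\[\frac{x_q}x=\frac1{qx}\Bigl(1-\frac1q\Bigr)^{k-1}\longrightarrow\gamma e^{-\gamma\lambda}>1\,.\]
Eventually $x\leq x_q$, whence $f_k(x)\leq1/q=(\gamma+o(1))x$. Letting $\gamma$ decrease to $e^y$ gives $f_k(x)\leq(e^y+o(1))x$. For $\lambda=0$ this is the upper bound in (i). For $\lambda>0$ it is (ii), because $e^y\lambda=y$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{inverse}]
Let $M=\max\{1/\alpha,k\}$, and let $q$ be a power of $2$ with $M\leq q<2M$. Then $f_k(x_q)\leq1/q\leq\alpha$, and
\[x_q\geq\frac1q\Bigl(1-\frac1k\Bigr)^{k-1}\geq\frac1{2eM}\,.\]
This is the lower bound. Conversely, if $f_k(x)\leq\alpha$ then Theorem~\ref{main} gives $x\leq\alpha$ and $kx(1-\alpha)\leq1-x$, which is the upper bound.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{second}]
The inequality $c_k\geq b_k$ is immediate from Theorem~\ref{main}. For fixed $k$ and $q\to\infty$ we have $x_q=q^{-1}-(k-1)q^{-2}+O(q^{-3})$, and hence
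\[f_k(x_q)\leq\frac1q=x_q+(k-1)x_q^2+O(x_q^3)\,.\]
Thus $c_k\leq k-1$. Finally, $b_4=3$.
\end{proof}

\end{document}
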